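\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Si}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Loc}{\mathbf{Loc}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\axiom}[2]{\par\smallskip{\bf Axiom #1.} \emph{#2}\par\smallskip}

\begin{document}

\title{A Giraud theorem for categories of spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Townsend's axioms for a category of spaces hold for the locales of any topos, and also for the category $[\G,\Loc]$ of actions of any localic groupoid. We prove a converse: three further axioms characterise the categories $[\G,\Loc]$ with $\G$ open. The Joyal--Tierney representation theorem is a special case.

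The new axioms also hold when $\G$ is proper or, more generally, triquotient. It follows that every such groupoid is Morita equivalent to an open one.

We also determine which categories of spaces are categories of locales over an elementary topos, and which over a Grothendieck topos.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{category of spaces} is a category with a Sierpi\'{n}ski object $\Si$ and a double power monad $\PP$, subject to seven axioms from which a good deal of locale theory can be derived. Townsend showed in \cite{T15} that the axioms are inherited by the category of actions of an internal groupoid, and deduced that they do not characterise categories of locales. This leaves two questions. Can the categories $[\G,\Loc]$ be recognised intrinsically, as Grothendieck toposes are by Giraud's theorem? And what does characterise categories of locales?

We answer the first question for open groupoids, those whose domain and codomain maps are open. Call a pointed object $B$ of a category of spaces $\C$ a \emph{bound} if the functor $\C^{op}\to\Set$ sending $X$ to the set of opens of $X\times B$ is monadic. Our main result (Theorem \ref{main}) is that $\C$ is equivalent to $[\G,\Loc]$ for an open localic groupoid $\G$ if and only if it has small products and stable joins of opens, $\PP$ is the composite of the lower and upper power monads, and there is a bound. The case of a discrete bound gives the representation theorem of Joyal and Tierney \cite{JT84}.

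We verify these conditions for a larger class of groupoids, which includes the proper ones (those whose domain and codomain maps are proper). So \emph{every proper localic groupoid is Morita equivalent to an open one} (Theorem \ref{artin}). Open and proper groupoids are usually treated in parallel, as order duals; up to equivalence, one class contains the other. In its general form the result says that a localic stack with a triquotient atlas has an open atlas. It is a localic counterpart of Artin's theorem that a flat, finitely presented atlas of an algebraic stack can be replaced by a smooth one \cite{A74}.

The last section answers the second question. A category of spaces is the category of locales of an elementary topos exactly when its opposite is monadic, in the canonical way, over its discrete objects. Given products and joins, it is the category of locales of a Grothendieck topos exactly when it has a discrete bound.

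The closest earlier recognition theorems start from a cover. Lemma 3.1 of \cite{T14} recognises a category of actions once we are given an object of effective descent whose slice is a slice of the base, and the Tannakian theorem of \cite{DS15} starts from a fibre functor. More recently localic groupoids have been constructed for particular stacks, such as those of compact Hausdorff and of locally compact locales (\cite{HT23}, \cite{MW26}, \cite{T26}). Here the cover has to be produced from the axioms, possibly in the absence of any non-constant discrete objects. We do so by adapting the locale of enumerations of \cite{JT84}. Our second question has a precedent in Taylor's characterisation of the \emph{locally compact} locales of a topos within Abstract Stone Duality \cite{Ta03}.

We work over $\Set$, with the axiom of choice, and categories of spaces are locally small.

\section{Preliminary categorical definitions}

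We recall what is needed from \cite{T15}. Write $\Op X=\C(X,\Si)$ for the set of \emph{opens} of $X$, and $\Si^X$ for the presheaf $Z\mapsto\Op(Z\times X)$. The seven axioms for a category of spaces $\C$ are as follows.
\begin{enumerate}
\item $\C$ is order enriched, with order enriched finite limits and finite coproducts.
\item Finite coproducts are stable under pullback.
\item $\Si$ is an order internal distributive lattice. An open is determined by the pullback of $1:1\to\Si$ along it, and also by the pullback of $0$.
\item For each $X$ there is an object $\PP X$ such that maps $Y\to\PP X$ correspond naturally to natural transformations $\Si^X\to\Si^Y$.
\item Every lattice homomorphism $\Si^X\to\Si^Y$ is $\Si^f$ for a unique $f:Y\to X$.
\item Inflationary idempotents split among the join semilattice homomorphisms between the presheaves $\Si^X$, and order dually.
\item If $e:E\to X$ is the equalizer of $f,g:X\to Y$ then, among presheaves of the form $\Si^Z$, the map $\Si^e$ is the coequalizer of
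\[
(u,v,w)\mapsto u\wedge(v\vee f^*w)\quad\text{and}\quad (u,v,w)\mapsto u\wedge(v\vee g^*w).
\]
\end{enumerate}
The subobjects $P_LX$ and $P_UX$ of $\PP X$ classify the join and the meet semilattice homomorphisms. A map $f$ is \emph{open} if $\Si^f$ has a left adjoint $\exists_f$ satisfying the Frobenius condition. An object $X$ is \emph{open} if $X\to1$ is open, and \emph{discrete} if its diagonal is open as well. We call an open object $W$ a \emph{cover} if $\exists_W1=1$.

We use the following results.
\begin{itemize}
\item $\Loc_\E$ is a category of spaces for any elementary topos $\E$, and its discrete objects form $\E$. The category $[\G,\Loc]$ is a category of spaces for any localic groupoid $\G$, with $\G$ acting trivially on $\Si$ (\cite{T15}, Sections 3, 4 and 6).
\item Open maps compose, and are pullback stable with the Beck--Chevalley condition (\cite{T10}; \cite{T15}, Section 4).
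\item An inflationary idempotent join semilattice homomorphism on $\Si^X$ factors as $\Si^q\gamma$ with $\gamma\Si^q=Id$, for some map $q:X\to X_0$ (\cite{T15}, after Axiom 6).
\end{itemize}

We identify objects with the presheaves they represent, and use variables for generalised elements. A natural transformation $Q:\Si^X\to\Si$ is written as a quantifier, $Qx.\,u(x)$. Naturality says that $u$ may have other variables and that $Q$ commutes with substitution for them.

Our first lemma is the Phoa principle; compare \cite{Ta00}.

\begin{lemma}\label{phoa}
Every $F\in\Op(Z\times\Si)$ satisfies $F(z,s)=F(z,0)\vee(s\wedge F(z,1))$. Every natural transformation $\Si^X\to\Si^Y$ is monotone. For $Q:\Si^X\to\Si$ and $s\in\Si$, we have $Q(s\wedge u)=s\wedge Qu$ if $Q0=0$, and $Q(s\vee u)=s\vee Qu$ if $Q1=1$. If both hold then $Qs=s$.
\end{lemma}
\begin{proof}
Suppress $z$. Axiom 3 gives $s\wedge F(s)=s\wedge F(1)$ and $s\vee F(s)=s\vee F(0)$, and $F(0)\le F(s)\le F(1)$ by the enrichment. So
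\[
F(s)\le(F(0)\vee s)\wedge F(1)=F(0)\vee(s\wedge F(1))\le F(s).
\]
For the other claims apply this to $\alpha(u\vee(s\wedge v))$, where $\alpha$ is the given transformation and $u\le v$, and to $Q(s\wedge u)$ and $Q(s\vee u)$.
\end{proof}

An \emph{equivalence} of categories of spaces is an equivalence of categories preserving $\Si$ and its points $0$ and $1$. It necessarily preserves the order. Indeed, if $f\le g:X\to Y$ then $u\mapsto f^*u\vee(s\wedge g^*u)$ is a lattice homomorphism. So by Axiom 5, $f\le g$ if and only if some map $X\times\Si\to Y$ restricts to $f$ at $0$ and to $g$ at $1$.

\section{The axioms}

We add three axioms to the list.

\axiom{8}{$\C$ has small products. Each $\Op X$ has all joins, and $f^*:\Op Y\to\Op X$ preserves them for every $f:X\to Y$.}

Then $\Op X$ is a frame: apply Lemma \ref{phoa} to $\bigvee_i(s\wedge u_i)$. We write $\Sigma X$ for the corresponding locale, which gives a functor $\Sigma:\C\to\Loc$. Scott continuity need not be assumed, as it follows from Axiom 5. For a family $u=(u_i)_{i\in I}$ and a finite $J\subseteq I$, let $u|J$ be the family obtained by replacing the entries outside $J$ by $0$.

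\begin{lemma}\label{scott}
Assume Axiom 8 and let $I$ be a set.

(a) $\Op(Z\times\Si^I)$ is the frame obtained by freely adjoining the coordinates $s_i$ to $\Op Z$.

(b) Every natural transformation $\alpha:(\Si^X)^I\to\Si^Y$ satisfies $\alpha(u)=\bigvee_J\alpha(u|J)$. Every natural transformation $\Si^X\to\Si^Y$ preserves directed joins.
\end{lemma}
\begin{proof}
For $F\in\Op(Z\times\Si^I)$ put $\theta F(z,s)=\bigvee_JF(z,s|J)$. This is natural in $Z$. The join is directed, so $\theta$ is a lattice homomorphism, and $\theta=\Si^f$ for some $f:\Si^I\to\Si^I$. As $\theta$ fixes the coordinates, $f$ is the identity. Hence, using Lemma \ref{phoa},
\[
F(z,s)=\bigvee_JF(z,s|J)=\bigvee_J\Big(F(z,1|J)\wedge\bigwedge_{j\in J}s_j\Big).
\]
Every element of the freely generated frame has the form $\bigvee_J(a_J\wedge\bigwedge_{j\in J}s_j)$ with $a_J$ monotone in $J$, and $a_J$ is recovered from the corresponding open by substituting $1|J$. This proves (a).

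For (b), apply the first displayed equality to $\alpha((s_i\wedge u_i)_i)$ and put $s=1$. For the last claim, precompose the given transformation with $\bigvee:(\Si^X)^I\to\Si^X$.
\end{proof}

Precomposition with the universal meet semilattice homomorphism $\Si^X\to\Si^{P_UX}$ defines a map $P_LP_UX\to\PP X$.

\axiom{9}{The map $P_LP_UX\to\PP X$ is an isomorphism for every $X$.}

In $\Loc_\E$ this is the original description of the double power locale (\cite{JV91}; see also \cite{V04} and \cite{VT04}).

\axiom{10}{$\C$ has a bound: an object $B$, with a point $1\to B$, such that the functor $\Si^B:\C^{op}\to\Set$ is monadic.}

For $\Loc$ we can take $B=1$, since frames are monadic over sets.

Given a bound, write $U$ for the monadic functor. It has a left adjoint, so it is represented by an object $K$, and the operations of the monad are the maps $K^I\to K$. We use the standard properties of categories monadic over $\Set$ (\cite{B94}, Chapter 4). A map $f$ of $\C$ is a regular monomorphism if and only if $Uf$ is surjective. Every object is a regular subobject of a power of $K$. Every equivalence relation on $UX$ that is compatible with the operations is the kernel of $Ue$ for some $e:E\to X$.

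The point of $B$ makes $\Si$ a retract of $K$. Therefore \emph{opens extend along regular monomorphisms}. We can say more.

\begin{lemma}\label{sub}
Assume Axioms 8 and 10. Let $R$ be a set of pairs of opens of $X$, with joint equalizer $E\to X$. Then $\Op E$ is the quotient of $\Op X$ by the frame congruence $\sim$ generated by $R$.
\end{lemma}
\begin{proof}
Restriction is surjective and identifies the pairs in $R$. We must show that opens which agree on $E$ are related by $\sim$.

For $k,k':X\to K$ put $k\approx k'$ if $F(x,k(x))\sim F(x,k'(x))$ for all $F\in\Op(X\times K)$. Suppose that $k_i\approx k'_i$ for all $i\in I$, and let $H\in\Op(X\times K^I)$. Changing one coordinate at a time gives $H(x,k(x)|J)\sim H(x,k'(x)|J)$ for each finite $J$. So $H(x,k(x))\sim H(x,k'(x))$ by Lemma \ref{scott}(b). Taking $H(x,-)=F(x,\omega(-))$ shows that $\approx$ is compatible with every operation $\omega:K^I\to K$. Hence $\approx$ is the kernel of $Ue'$ for some $e':E'\to X$.

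Regard opens of $X$ as maps to $K$ through $\Si\to K$. Then $u\sim v$ implies $u\approx v$ by Lemma \ref{phoa}, and the converse follows by taking for $F$ the retraction $K\to\Si$. So $u\sim v$ if and only if $ue'=ve'$. In particular $e'$ factors through $E$, and opens that agree on $E$ are related by $\sim$.
\end{proof}

\section{From the axioms to a groupoid}

In this section $\C$ satisfies Axioms 8 and 10, and $B$ and $K$ are as above.

\subsection{Finding a cover}

The aim is to find a cover over which $K$ becomes a retract of $\Si^\N$. The first step is an expansion like the basis expansions of \cite{Ta06}, with a quantifier in place of a discrete indexing object. Note that $\Si^K\times\Si^B=\Si^{K+B}$ is represented by $\PP B\times K$.

\begin{lemma}\label{basis}
Suppose that Axiom 9 holds or that $B$ is discrete, and let $M$ represent $\Si^K\times\Si^B$. There is a join semilattice homomorphism $\Diamond:\Si^M\to\Si$ with $\Diamond1=1$ such that, for $k\in K$ and $b\in B$,
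\[
k(b)=\Diamond(\phi,\psi).\ \phi(k)\wedge\psi(b).
\]
\end{lemma}
\begin{proof}
Since $K$ represents $\Si^B$, evaluation $(\xi,k)\mapsto\xi(k)$ is a natural transformation $\Si^{K+B}\to\Si$. Let $T=P_U(K+B)$. By Axiom 9 there is a join semilattice homomorphism $\Diamond_0:\Si^T\to\Si$ with
\[
\xi(k)=\Diamond_0t.\ t(\xi,k)=\Diamond_0t.\ t(1,k)\wedge t(\xi,1).
\]
Putting $\xi=1$ and $k=1$ gives $\Diamond_01=1$. Let $ev_b(k)=k(b)$, and define $T\to M$ by $\phi_t(k)=t(1,k)$ and $\psi_t(b)=t(ev_b,1)$. Then $\Diamond u=\Diamond_0t.\,u(\phi_t,\psi_t)$ is as required.

If $B$ is discrete, let $[t=b]=\exists_\Delta1$. The Frobenius condition gives $k(b)=\exists t.\,k(t)\wedge[t=b]$. So we can instead take $T=B$, $\Diamond_0=\exists_B$, $\phi_t=ev_t$ and $\psi_t=[t=-]$. Here $\exists_B1=1$ because $B$ has a point.
\end{proof}

Next we pass to a cover over which $\Diamond$ becomes a countable join.

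\begin{proposition}\label{generic}
Let $M$ represent a presheaf $\Si^A$, and let $\Diamond:\Si^M\to\Si$ be a join semilattice homomorphism with $\Diamond1=1$. There is a cover $W$, with maps $m_n:W\to M$ for $n\in\N$, such that $\Diamond u=\bigvee_nu(m_n(w))$ for $u\in\Si^M$ and $w\in W$.
\end{proposition}
\begin{proof}
Let $d$ be the point of $\PP M$ given by $\Diamond$, and define $\sigma:M^\N\to\PP M$ by $\sigma(m)(u)=\bigvee_nu(m_n)$. Let $W$ be the equalizer of $\sigma$ and the constant map $d$. The stated equation holds by construction, so we have to prove that $W$ is a cover.

Regard a finite list $\vec m$ of elements of $M$ as a sequence by padding it with $0$. For a list of length $n$, write $\Diamond\vec m$ for $n$ nested quantifiers. Define $\Diamond^\omega:\Si^{M^\N}\to\Si$ by
\[
\Diamond^\omega F=\bigvee_{n\ge1}\ \Diamond\vec m\in M^n.\ F(\vec m).
\]
This is a join semilattice homomorphism and preserves $1$. We claim that for $\Theta\in\Si^{\PP M}$,
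\begin{equation}\label{indep}
\Diamond^\omega(F\wedge\Theta\sigma)=\Diamond^\omega F\wedge\Diamond^\omega(\Theta\sigma).
\end{equation}
One inequality is monotonicity. By Lemma \ref{phoa} the right hand side is the join, over all lengths, of the terms
\[
\Diamond\vec m.\ \Diamond\vec m'.\ F(\vec m)\wedge\Theta\sigma(\vec m').
\]
Opens of $M$, and of $\PP M$ (which represents $\Si^{\PP A}$), are monotone. So $F(\vec m)\le F(\vec m,\vec m')$ and $\Theta\sigma(\vec m')\le\Theta\sigma(\vec m,\vec m')$. This gives the other inequality.

By (\ref{indep}), $\Theta\mapsto\Diamond^\omega(\Theta\sigma)$ is a lattice homomorphism, so by Axiom 5 it is evaluation at a point $d'$ of $\PP M$. Taking $\Theta(p)=p(u)$ gives $d'(u)=\Diamond u\vee u(0)$. Since $u(0)=\Diamond m.\,u(0)\le\Diamond u$, we have $d'=d$. Thus
\[
\Diamond^\omega(F\wedge(F'\vee\Theta\sigma))=\Diamond^\omega(F\wedge F')\vee(\Diamond^\omega F\wedge\Theta(d))=\Diamond^\omega(F\wedge(F'\vee\Theta(d))).
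\]
By Axiom 7 there is $\exists_W:\Si^W\to\Si$ with $\exists_W(F|_W)=\Diamond^\omega F$. It preserves $0$ and $1$, so Lemma \ref{phoa} gives $\exists_Ws=s$ and the Frobenius condition.

It remains to check that $v(w)\le\exists_Wv$ for $v\in\Op(Z\times W)$. Extend $v$ to an open $F$ of $Z\times M^\N$. By Lemma \ref{scott}(b), $F(w)$ is the join of the values of $F$ on the initial segments of $w$. Each of these is below $\Diamond^\omega F$, by repeated use of $u(m_i(w))\le\Diamond u$.
\end{proof}

\begin{corollary}\label{retract}
If Axiom 9 holds or $B$ is discrete, there is a cover $W$ such that $W\times K$ is a retract of $W\times\Si^\N$ over $W$.
\end{corollary}
\begin{proof}
The last two results give a cover $W$ and opens $\phi_n$, $\psi_n$ with $k(b)=\bigvee_n\phi_n(w,k)\wedge\psi_n(w,b)$. So $(w,k)\mapsto(w,(\phi_n(w,k))_n)$ has the retraction $(w,s)\mapsto(w,\bigvee_ns_n\wedge\psi_n(w,-))$.
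\end{proof}

\subsection{Descending along the cover}

\begin{lemma}\label{slice}
If $W\times K$ is a retract of $W\times\Si^\N$ over $W$, then $\Sigma:\C/W\to\Loc/\Sigma W$ is an equivalence, and it sends $W\times\Si$ to the Sierpi\'{n}ski object.
\end{lemma}
\begin{proof}
For a set $I$ and a set $R$ of pairs of opens of $W\times\Si^I$, let $E(I,R)$ be the joint equalizer of $R$. By Lemmas \ref{scott}(a) and \ref{sub}, $\Op E(I,R)$ is the frame under $\Op W$ with generators $I$ and relations $R$. So $\Sigma$ is essentially surjective and preserves the Sierpi\'{n}ski object. A map $X\to E(I,R)$ over $W$ is an $I$-indexed family of opens of $X$ satisfying $R$; that is, a frame homomorphism $\Op E(I,R)\to\Op X$ under $\Op W$. It is therefore enough to show that every $X\to W$ is of the form $E(I,R)$.

Each $W\times K^J$ is a retract of $W\times\Si^{\N\times J}$ over $W$. A regular monomorphism $X\to K^J$ thus gives a map $X\to W\times\Si^{\N\times J}$ over $W$ which $U$ sends to a surjection. This map is the equalizer of some pair $f,g$, whose codomain can be taken to be a power $K^{J'}$. Composing $(\pi_1,f)$ and $(\pi_1,g)$ with the monomorphism $W\times K^{J'}\to W\times\Si^{\N\times J'}$ exhibits $X$ as a joint equalizer of pairs of opens.
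\end{proof}

The next lemma is an axiomatic form of descent along open surjections (\cite{JT84}; compare Section 5 of \cite{T15}). Let $\mathbb W$ be the pair groupoid $W\times W\rightrightarrows W$.

\begin{lemma}\label{descent}
For any cover $W$, the functor $W\times(\_):\C\to[\mathbb W,\C]$ is an equivalence.
\end{lemma}
\begin{proof}
An equivariant map $W\times X\to W\times X'$ amounts to a map $f:W\times X\to X'$ with $f(w,x)=f(w',x)$. Put $\alpha(u)(x)=\exists w.\,u(f(w,x))$. Then $\Si^{\pi_2}\alpha=\Si^f$. As $\Si^{\pi_2}$ is a monic lattice homomorphism, $\alpha$ is a lattice homomorphism. By Axiom 5, $f=g\pi_2$ for a unique $g$. So the functor is full and faithful.

A $\mathbb W$-object is a map $p:X\to W$ with an operation $W\times X\to X$ satisfying
\[
p(w\cdot x)=w,\qquad p(x)\cdot x=x,\qquad w\cdot(w'\cdot x)=w\cdot x.
\]
The formula $c(u)(x)=\exists w.\,u(w\cdot x)$ defines an inflationary idempotent join semilattice homomorphism on $\Si^X$. Its fixed points are the $u$ with $u(w\cdot x)=u(x)$. So there is $q:X\to X_0$ such that $\Si^q$ identifies $\Si^{X_0}$ with these invariant opens, and $q(w\cdot x)=q(x)$ by Axiom 5.

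Now $\Si^{W\times X_0}$ is identified with the opens $v(w,x)$ that are invariant in $x$, and $\Si^{(p,q)}$ sends such a $v$ to $v(p(x),x)$. This has the inverse $u\mapsto u(w\cdot x)$. By Axiom 5 the equivariant map $(p,q):X\to W\times X_0$ is an isomorphism.
\end{proof}

\begin{theorem}\label{rep}
Let $\C$ be a category of spaces satisfying Axioms 8 and 10. If Axiom 9 holds, or if the bound is discrete, then $\C\simeq[\G,\Loc]$ for an open localic groupoid $\G$.
\end{theorem}
\begin{proof}
Take $W$ as in Corollary \ref{retract}. By Lemma \ref{slice}, $\Sigma$ induces an equivalence $\C/Z\simeq\Loc/\Sigma Z$ for every $Z$ that has a map to $W$, and so preserves pullbacks over every such $Z$. This applies to $W$, $W^2$ and $W^3$. Hence $\G=\Sigma\mathbb W$ is a localic groupoid and $\Sigma$ identifies $\mathbb W$-objects with $\G$-objects. By Lemma \ref{descent}, $X\mapsto\Sigma(W\times X)$ is an equivalence $\C\to[\G,\Loc]$, and it preserves $\Si$ and its two points. The domain and codomain maps of $\G$ are open, since $\exists_W$ supplies the left adjoints.
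\end{proof}

\section{From a groupoid to the axioms}\label{converse}

In this section $\G$ is a localic groupoid and $\C=[\G,\Loc]$. Write $|X|$ for the underlying locale of $X$. The forgetful functor to $\Loc/G_0$ creates small limits and coproducts. In particular a small product of presheaves $\Si^A$ is again of that form.

Let $Y$ be $G_1$, with $\G$ acting by composition. Taking the fibre over the identity arrows gives the usual equivalence $\C/Y\simeq\Loc/G_0$. It agrees with $\Sigma$, and it identifies $Y\times(\_)$ with the forgetful functor. So $\Op(Y\times X)$ is the frame of $|X|$, and $\Op X$ is its subframe of invariant opens. Since $|Z\times X|=|Z|\times_{G_0}|X|$, we have a pushout of frames
\begin{equation}\label{pushout}
\Op(Y\times Z\times X)=\Op(Y\times Z)\otimes_{\Op Y}\Op(Y\times X).
\end{equation}
Thus every open of $Y\times Z\times X$ is a join of \emph{rectangles} $u(y,z)\wedge v(y,x)$.

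A map $f$ of $\C$ is open if and only if $|f|$ is open (for groups this is Lemma 4.2 of \cite{T15}). In one direction, evaluate $\exists_f$ at $Y$. In the other, each $|Z\times f|$ is open, and by the Beck--Chevalley condition the left adjoints preserve invariant opens and are natural in $Z$. The same argument, using the stability properties of proper maps \cite{Ve94}, gives a natural right adjoint to $\Si^f$ when $|f|$ is proper.

\begin{definition}
$\G$ is \emph{triquotient} if there is a natural transformation $Q:\Si^Y\to\Si$ on $[\G,\Loc]$ with $Q0=0$ and $Q1=1$.
\end{definition}

By Lemma \ref{phoa} this says that the atlas $Y\to1$ is a triquotient surjection in the sense of \cite{T15}. The underlying map of $Y\to1$ is the codomain map of $\G$, which has a section. So open groupoids are triquotient, with $Q$ the left adjoint, and so are proper groupoids, with $Q$ the right adjoint.

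\begin{lemma}\label{easy}
Axioms 8 and 9 hold in $[\G,\Loc]$ for every $\G$.
\end{lemma}
\begin{proof}
Axiom 8 is clear from the description of $\Op X$. If $Z$ lies over $Y$, a natural transformation $\Si^X\to\Si^Z$ is a family of maps $\Op(T\times X)\to\Op T$ natural in $T\to Z$. This is the same data whether we work in $\C$ or, with $Y\times X$ for $X$, in $\C/Y$. The identification respects the lattice operations and composition. So $Y\times(\_)$ preserves $\PP$, $P_L$, $P_U$ and the map of Axiom 9. It reflects isomorphisms, and Axiom 9 holds in $\Loc/G_0\simeq\Loc_{Sh(G_0)}$.
\end{proof}

For the rest of the section $\G$ is triquotient, and the task is to construct a bound. Call a map $f$ an \emph{embedding} if $|f|$ is a sublocale inclusion. Embeddings are stable under composition and pullback, and if $gf$ is an embedding then so is $f$.

\begin{lemma}\label{inj}
Any map $X\to\Si^A$ extends along any embedding $X\to X'$.
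\end{lemma}
\begin{proof}
View $u\in\Op(A\times X)$ as an open of $Y\times A\times X$. It extends to an open $u'$ of $Y\times A\times X'$, because $A\times X\to A\times X'$ is an embedding. Then $Qy.\,u'(y,a,x)$ restricts to $Qy.\,u(a,x)=u(a,x)$.
\end{proof}

Let $nY$ be the coproduct of $n$ copies of $Y$. A list $\vec v=(v_1,\dots,v_n)$ of opens of $Y\times X$ determines a map $\langle\vec v\rangle:X\to\PP(nY)$ by
\begin{equation}\label{pairing}
\langle\vec v\rangle(x)(u_1,\dots,u_n)=Qy.\ \bigvee_iu_i(y)\wedge v_i(y,x).
\end{equation}
It factors through $\vec v:X\to\Si^{nY}$. The next lemma is a relative of the embedding of the actions of an open groupoid into powers of a lower powerspace (\cite{C22}, Proposition 4.4.1).

\begin{lemma}\label{embed}
For each $X$, the maps $\langle\vec v\rangle$ together give an embedding of $X$ into a product of objects $\PP(nY)$, and this embedding factors through a presheaf $\Si^A$.
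\end{lemma}
\begin{proof}
The factorisation is through the product of the presheaves $\Si^{nY}$. Let $h(z,x)$ be an open of $Y\times X$. Add a dummy variable $y\in Y$ and use (\ref{pushout}), with $Z=Y$, to write $h(z,x)=\bigvee_{i\in I}u_i(y,z)\wedge v_i(y,x)$. Applying $Q$ and Lemma \ref{scott}(b),
\[
h(z,x)=\bigvee_{J\text{ finite}}\langle(v_j)_{j\in J}\rangle(x)\big((u_j(-,z))_{j\in J}\big).
\]
Each term is the inverse image of an open of some $Y\times\PP(nY)$. So the underlying frame homomorphism is surjective.
\end{proof}

We now turn these factorisations into an idempotent, by interpolating as in Urysohn's lemma.

\begin{proposition}\label{enough}
Every object $X$ embeds in an object $L$ which is a retract of some $\Si^A$.
\end{proposition}
\begin{proof}
Call a natural transformation $\Si^A\to\Si^{A'}$ \emph{small} if it factors through an object of $\C$. By Lemmas \ref{embed} and \ref{inj}, any map $Z\to\Si^{A'}$ from an object factors as $Z\to\Si^{A''}\to Z'\to\Si^{A'}$ with $Z'$ an object. So every small transformation is a composite of two small transformations.

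Two applications of Lemma \ref{embed} give an embedding
\[
X\xrightarrow{\ v\ }M_0\to X'\to M_1\to X''
\]
in which $X'$ and $X''$ are objects and $M_0$ and $M_1$ have the form $\Si^A$. Factor the small map $M_0\to M_1$ repeatedly. We obtain presheaves $M_r$ of the same form, for dyadic $r\in[0,1]$, and small maps $\rho_{rs}:M_r\to M_s$ for $r<s$, with $\rho_{st}\rho_{rs}=\rho_{rt}$. Let $M=\prod_{r>0}M_r$ and define $\tau:M\to M$ by
\[
\tau(m)_s=\bigvee_{0<r<s}\rho_{rs}(m_r).
\]
Then $\tau$ is small, since it factors through the product of the objects through which the $\rho_{rs}$ factor. Also $\tau\le\tau^2$, by monotonicity and the density of the dyadic rationals. So the sequence $\tau^n$, $n\ge1$, is increasing. Its join $e$ satisfies $e\tau=e$, and $ee=e$ by Lemma \ref{scott}(b).

Thus $e$ is a small idempotent, say $e=ba$ with $a:M\to Z$ and $b:Z\to M$. The idempotent $aeb$ on $Z$ splits in $\C$, as $ip$ with $p:Z\to L$ and $pi=Id_L$. Then $pae:M\to L$ and $ebi:L\to M$ split $e$, so $L$ is a retract of $M$.

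The map $X\to M$ with components $\rho_{0r}v$ is fixed by $\tau$, hence by $e$, and so factors through $L$. Its composite with $M\to M_1\to X''$ is an embedding. Therefore $X\to L$ is an embedding.
\end{proof}

To prove monadicity we need to know the opens of a subobject. The argument is that of the double coverage theorem of \cite{VT04}.

\begin{lemma}\label{kernel}
Let $X\to X'$ be an embedding, and let $R$ generate the kernel of $\Op(Y\times X')\to\Op(Y\times X)$ as a frame congruence. For any $Z$, the kernel of $\Op(Z\times X')\to\Op(Z\times X)$ is generated by the pairs
\[
\big(Qy.\ c\wedge(d\vee v),\ \ Qy.\ c\wedge(d\vee v')\big),
\]
where $(v,v')\in R$ and $c,d\in\Op(Y\times Z\times X')$ are finite joins of rectangles.
\end{lemma}
\begin{proof}
These pairs lie in the kernel. Let $\sim$ be the frame congruence they generate. As $Q$ preserves directed joins, $\sim$ contains the corresponding pairs for arbitrary $c$ and $d$.

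For opens $h,h'$ of $Y\times Z\times X'$ put $h\approx h'$ if $Qy.\,c\wedge(d\vee h)\sim Qy.\,c\wedge(d\vee h')$ for all $c$ and $d$. The maps $c\wedge(d\vee-)$ are closed under composition, so $\approx$ is a lattice congruence. It is closed under directed joins, so it is a frame congruence, and it contains $R$. By (\ref{pushout}) it contains the kernel of restriction to $Y\times Z\times X$. Hence if $h,h'\in\Op(Z\times X')$ agree on $Z\times X$ then $h\approx h'$. Taking $c=1$ and $d=0$ gives $h\sim h'$.
\end{proof}

\begin{proposition}\label{bound}
If $\G$ is triquotient then $[\G,\Loc]$ has a bound.
\end{proposition}
\begin{proof}
Each $\PP(nY)$ has a point, and so is a retract of $\prod_n\PP(nY)$. Embed this product in an object $L$ that is a retract of some $\Si^A$. By Lemma \ref{embed} every object embeds in a power of $L$.

The presheaf $\Si^L$ is a retract of $\PP A$, so it is represented by an object $B$, which has the point $0$. Then $U=\Si^B$ is represented by $K=\PP L$. The inclusion $L\to\Si^A$ transposes to a map $A\to B$, and so factors through the canonical map $L\to\Si^B$. Hence $L$ is a retract of $K$, and every object embeds in a power of $K$.

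The functor $U$ has the left adjoint $I\mapsto K^I$. By Beck's theorem (\cite{BW85}, Section 3.3) it remains to show that $U$ reflects isomorphisms and preserves coequalizers of reflexive $U$-split pairs.

Let $f:X\to X'$ have $Uf$ bijective. By surjectivity, an embedding of $X$ in a power of $K$ factors through $f$, so $f$ is an embedding. By injectivity, $f$ is an epimorphism. Apply Lemma \ref{kernel} with $Z=Y$ and $R$ the whole kernel. After multiplying out, each generating pair has the form
\[
\big(\langle\vec v\rangle(x)(\vec u(-,z)),\ \ \langle\vec v\,'\rangle(x)(\vec u(-,z))\big)
\]
for lists $\vec v$ and $\vec v\,'$ that agree on $Y\times X$. Then $\langle\vec v\rangle f=\langle\vec v\,'\rangle f$ by (\ref{pairing}), so $\langle\vec v\rangle=\langle\vec v\,'\rangle$. The kernel is therefore trivial, so $|f|$ is an isomorphism, and so is $f$.

Now let $f,g:X\to X'$ have a common retraction $r$ and equalizer $E$. Apply Lemma \ref{kernel} to $E\to X$, with $Z=B$ and $R=\{(f^*v,g^*v):v\in\Op(Y\times X')\}$. Each generating pair is $(f^*t,g^*t)$, where
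\[
t=Qy.\ r^*c\wedge(r^*d\vee v)\in\Op(B\times X').
\]
Together with Lemma \ref{inj}, this shows that $UX'\rightrightarrows UX\to UE$ is a coequalizer of frames. If the pair is $U$-split then this is also a coequalizer of sets, because frames are monadic over sets.
\end{proof}

Theorem \ref{rep}, Lemma \ref{easy} and Proposition \ref{bound} give our main result.

\begin{theorem}\label{main}
For a category of spaces $\C$ the following are equivalent.

(a) $\C$ satisfies Axioms 8, 9 and 10.

(b) $\C\simeq[\G,\Loc]$ for an open localic groupoid $\G$.

(c) $\C\simeq[\G,\Loc]$ for a triquotient localic groupoid $\G$.
\end{theorem}

\section{Replacing proper groupoids by open ones}

The equivalence of (b) and (c) can be expressed in terms of the groupoids themselves. For a locale map $p:P\to G_0$, write $p^*\G$ for the induced groupoid $P\times_{G_0}G_1\times_{G_0}P\rightrightarrows P$.

\begin{theorem}\label{artin}
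Every triquotient localic groupoid $\G$, and in particular every proper one, is Morita equivalent to an open localic groupoid $\mathbb H$. Precisely, there are an open surjection $p:P\to G_0$ and a triquotient surjection $q:P\to H_0$ with $p^*\G\cong q^*\mathbb H$, and $[\G,\Loc]\simeq[\mathbb H,\Loc]$. If $\G$ is proper then so is $q$.
\end{theorem}
\begin{proof}
Let $W$ be the cover of $[\G,\Loc]$ used in Theorem \ref{rep}, and put $\mathbb H=\Sigma\mathbb W$. Note that $\G$ is likewise the image under $\Sigma$ of the pair groupoid of $Y$. Let $P=\Sigma(Y\times W)$, with $p$ and $q$ induced by the projections. Since $\Sigma$ preserves pullbacks over $Y$ and over $W$, both $p^*\G$ and $q^*\mathbb H$ are the image of the pair groupoid of $Y\times W$.

The map $\exists_W:\Op(Y\times W)\to\Op Y$ shows that $p$ is an open surjection. By Lemmas \ref{phoa} and \ref{scott}, $Q:\Op(Y\times W)\to\Op W$ preserves directed joins, satisfies both Frobenius conditions and is a retraction of $q^*$. So $q$ is a triquotient surjection. If $\G$ is proper we can take $Q$ right adjoint to $q^*$, so $q$ is proper.
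\end{proof}

Some hypothesis on $\G$ is needed, even when $\G$ is finite.

\begin{example}
Regard finite posets as locales, with the upper sets as opens. Let $G_0$ be the chain $0<1<2$, and let $G_1=G_0+\{1\}$ be the bundle of groups with fibre $\mathbb Z/2$ at $1$ and trivial fibres elsewhere. Let $X$ have fibres $\{a\}$, $\{b,b'\}$ and $\{c\}$, with $a<b$ and $b'<c$ as its only strict inequalities, and let $\mathbb Z/2$ exchange $b$ and $b'$.

The equalizer of the invariant opens $\{c\}$ and $\{b,b',c\}$ is the discrete poset $\{a,c\}$. Its open $\{a\}$ does not extend to an invariant open of $X$, since any invariant open containing $a$ contains $c$. So $[\G,\Loc]$ has no bound, and $\G$ is not Morita equivalent to an open groupoid. By Lemma \ref{easy}, this also shows that Axiom 10 does not follow from the other nine.
\end{example}

Nor can Axiom 8 be dropped. The order dual of $\Loc$ satisfies the other nine (for Axiom 9, use $P_UP_L\cong\PP$ in $\Loc$ \cite{JV91}), but its lattices of opens are not all frames. We make no claim about the independence of Axiom 9.

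\section{Categories of spaces that are categories of locales}

Let $\C$ be any category of spaces and $\D$ its full subcategory of discrete objects. The stability properties of open maps have the usual formal consequences: the domain of an open monomorphism into a discrete object is discrete, $\D$ is closed under finite limits, and every map of $\D$ is open (factor it through its graph).

\begin{lemma}\label{discrete}
If $A$ is discrete then its subobjects in $\D$ correspond naturally to its opens, and $\Si^A$ is representable.
\end{lemma}
\begin{proof}
The map $1:1\to\Si$ is open by Lemma \ref{phoa}. So each open of $A$ determines a subobject in $\D$, and is determined by it.

Conversely, let $m$ be an open monomorphism into $A$ and put $u=\exists_m1$. The Beck--Chevalley and Frobenius conditions give $\Si^m\exists_m=Id$ and $\exists_m\Si^m=u\wedge(\_)$, and show that $\exists_m$ preserves binary meets. If $x:Z\to A$ has $ux=1$, then $\Si^x\exists_m$ is a lattice homomorphism, say $\Si^{x'}$, and $mx'=x$. So $m$ is the pullback of $1$ along $u$.

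Finally, the map $\Si^A\to\PP A$ sending $u$ to $v\mapsto\exists a.\,u(a)\wedge v(a)$ has the retraction sending $\alpha$ to $a\mapsto\alpha([a=-])$, and idempotents split in $\C$.
\end{proof}

\begin{theorem}\label{elementary}
A category of spaces $\C$ is equivalent to $\Loc_\E$ for some elementary topos $\E$ if and only if the functor $\Si^{(\_)}:\D\to\C^{op}$ has a monadic right adjoint. In that case $\E\simeq\D$.
\end{theorem}
\begin{proof}
Frames in a topos are monadic over it, and the free frame on $A$ consists of the upper subsets of the finite power object $\F A$ (\cite{J02}, C1.1). For $\Loc_\E$ the functor in question is the free frame functor, so the condition is necessary.

Conversely, let $\Omega$ be a monadic right adjoint, so that $\D(A,\Omega X)\cong\Op(A\times X)$. By Lemma \ref{discrete}, $\Omega A$ is a power object of $A$ in $\D$, so $\D$ is a topos. Reindexing of the lattices $\Op(A\times X)$ along maps of $\D$ has left adjoints, which satisfy the Beck--Chevalley and Frobenius conditions and are natural in $X$. Hence $\Omega$ lifts to a functor from $\C^{op}$ to the category of frames in $\D$. Both categories are monadic over $\D$. It is therefore enough to show that the unit exhibits $\Omega(\Si^A)$ as the free frame on $A$; the case $A=1$ then shows that $\Si$ is preserved.

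Extend the unit to a semilattice homomorphism $(\F A,\cup)\to(\Omega(\Si^A),\wedge)$, and write $[k\subseteq u]$ for the corresponding open of $\F A\times\Si^A$. Let $\chi:\F A\to\Si^A$ be given by membership. Then $[k\subseteq\chi k']$ is the inclusion relation, because both are homomorphisms in $k$ and they agree on singletons. The comparison map sends an upper subset $H$ of $\F A$, at any stage in $\D$, to
\[
\hat H(u)=\exists k.\ H(k)\wedge[k\subseteq u].
\]
It is monic, since $\hat H(\chi k)=H(k)$.

For any object $Z$ of $\C$ and $F\in\Op(Z\times\Si^A)$, put
\[
\theta F(z,u)=\exists k.\ F(z,\chi k)\wedge[k\subseteq u].
\]
This is natural in $Z$ and preserves finite joins. It preserves $1$ (take $k=\emptyset$) and binary meets (take unions, and use that $F$ is monotone). So $\theta=\Si^f$ for an endomorphism $f$ of $\Si^A$. Moreover
\[
\exists k.\ [a\in k]\wedge[k\subseteq u]=u(a),
\]
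by taking $k=\{a\}$ in one direction and using $k=k\cup\{a\}$ in the other. So $\theta$ fixes evaluation, and $f$ is the identity. Thus every $F$ with $Z$ discrete is $\hat H$ for $H(k)=F(\chi k)$, and the comparison map is an isomorphism.
\end{proof}

\begin{theorem}\label{grothendieck}
A category of spaces is equivalent to $\Loc_\E$ for some Grothendieck topos $\E$ if and only if it satisfies Axiom 8 and has a discrete bound. It is equivalent to a slice of $\Loc$ if and only if it satisfies Axiom 8 and $1$ is a bound.
\end{theorem}
\begin{proof}
Let $\E$ be a Grothendieck topos. Axiom 8 is standard for $\Loc_\E$. Let $B$ be a pointed object whose subobjects generate $\E$; if $\E$ is localic take $B=1$. The category of frames in $\E$ is exact, and on it the functor $\E(B,-)$ has a left adjoint. This functor preserves regular epimorphisms, because a surjective frame homomorphism is split in $\E$ by its right adjoint. It reflects isomorphisms, because for $S\subseteq B$ extension by $0$ makes $\E(S,-)$ a retract of it. So it is monadic (\cite{B94}, Section 4.4), and $B$ is a bound.

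Conversely, assume Axiom 8. If $1$ is a bound, apply Lemma \ref{slice} with $W=1$.

If $B$ is a discrete bound then $\C\simeq[\G,\Loc]$ by Theorem \ref{rep}. By the description of open maps in Section \ref{converse}, $\D$ is the Grothendieck topos $B\G$ of equivariant sheaves \cite{M88}. For any $X$, the action groupoid gives a geometric morphism $B(\G\ltimes X)\to B\G$, and the direct image of the subobject classifier represents $A\mapsto\Op(A\times X)$. So the right adjoint $\Omega$ of Theorem \ref{elementary} exists, and $U=\D(B,\Omega-)$.

It follows that $\Omega$ reflects isomorphisms and that any $\Omega$-split pair in $\C^{op}$ is $U$-split. The coequalizer of such a pair is sent by $U$ to a split coequalizer, so it is preserved by every retract of a power of $U$. For discrete $A$, the object $\Si^A$ is injective for regular monomorphisms, and so is a retract of a power of $K$. Hence every $\D(A,\Omega-)$ preserves the coequalizer, and therefore so does $\Omega$. By Beck's theorem $\Omega$ is monadic, and Theorem \ref{elementary} applies.
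\end{proof}

The first paragraph of this proof, combined with Theorem \ref{rep}, gives $\Loc_\E\simeq[\G,\Loc]$ with $\G$ open for every Grothendieck topos $\E$. Restricting to discrete objects gives $\E\simeq B\G$, which is the theorem of Joyal and Tierney. The categories of spaces found in \cite{T15}, from open groups that are not \'{e}tale complete, have a bound but no discrete one.

\end{document}
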